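\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\LM}{\mathtt{LM}}
\DeclareMathOperator{\Ham}{Hamming}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\card}{Card}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The retrieval threshold of RBMs]{The retrieval threshold of restricted Boltzmann machines with sub-Gaussian hidden priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a restricted Boltzmann machine with $N_1$ visible units, $N_2$ random patterns and a hidden prior with tail $e^{-|t|^q}$. Its effective zero-temperature energy is $-\sum_\mu|(\xi^{(\mu)},\sigma)|^p$, where $1/p+1/q=1$. For every $q>2$ we prove that retrieval has a sharp threshold at
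\[
N_2=\frac{N_1^{p-1}}{(2-p)\,E|g|^{2p-2}\,\log N_1},\qquad g\sim\mathcal N(0,1).
\]
Below it every pattern lies within $N_1^{p/2}$ flips of a local minimum. Above it, as long as $N_2=o(N_1)$, every local minimum is asymptotically orthogonal to every pattern. For all $q>1$ we also find the exponential order of the reconstruction error. These results strengthen theorems of Genovese.
\end{abstract}

\maketitle

\section{Introduction}

A restricted Boltzmann machine (RBM) couples $N_1$ binary visible units to $N_2$ real hidden units through a weight matrix. If the columns of this matrix are random patterns, the visible layer behaves as an associative memory, and one asks how many patterns it can hold. Genovese \cite{G} studied this question at zero temperature through an effective energy, which depends on the hidden prior only through its tail exponent $q$. He obtained retrieval for tails heavier than Gaussian and an obstruction to retrieval for lighter tails, in each case for one scaling of $N_2$.

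Here we let $N_2$ vary freely. Our main result concerns light tails. These machines do store a growing number of patterns, but the number is sublinear, and all the memories disappear at once when it is exceeded. We locate this transition exactly.

\subsection{Setting}

Let $q>1$ and $p=q/(q-1)$. The patterns $\xi^{(1)},\dots,\xi^{(N_2)}$ are independent and uniform on $\{-1,1\}^{N_1}$. Up to a positive factor, the energy associated in \cite{G} with a hidden prior of tail $e^{-|t|^q}$ is
\begin{equation}\label{eq:H}
H^{(p)}(\sigma):=-\sum_{\mu\in[N_2]}|(\xi^{(\mu)},\sigma)|^p,\qquad\sigma\in\{-1,1\}^{N_1}.
\end{equation}
Let $\LM$ be the set of local minima, that is, of configurations whose energy is not strictly lowered by any single flip. The reconstruction error of the $\mu$-th pattern is
\[
D_\mu:=\Ham(\LM,\xi^{(\mu)}).
\]
We write $\widehat B_{\mu,R}$ for the Hamming ball of radius $R$ around $\xi^{(\mu)}$. With $g$ a standard Gaussian variable, set
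\[
v_p:=E|g|^{2p-2}=\frac{2^{p-1}\Gamma(p-\frac12)}{\sqrt\pi},\qquad
\lambda:=\frac{N_1^{p-1}}{v_pN_2}.
\]
The parameter $\lambda$ is a signal-to-noise ratio. As in \cite{G}, an event holds with high probability (w.h.p.) if the probability of its complement decays faster than every power of $N_1$.

\subsection{Main results}

\begin{theorem}\label{TH1}
Let $q>2$, so that $p\in(1,2)$, and set
\[
N_2^*:=\frac{N_1^{p-1}}{(2-p)\,v_p\log N_1}.
\]
For all $\e\in(0,1)$ and $r\in(0,\frac12)$ there is $\alpha_0>0$ such that:
\begin{enumerate}
\item[(i)] if $N_2\le(1-\e)N_2^*$, then w.h.p.\ $\max_\mu D_\mu\le N_1^{p/2}$;
\item[(ii)] if $(1+\e)N_2^*\le N_2\le\alpha_0N_1$, then w.h.p.\ $\min_\mu D_\mu\ge rN_1$.
\end{enumerate}
\end{theorem}

The conclusion of (ii) is stated in \cite[Theorem 1.2]{G} for $N_2=\alpha N_1$, with $\alpha$ at least a constant times the binary entropy of $r$. The radius excluded there shrinks to zero with $\alpha$, and retrieval at small $\alpha$ is left open. Theorem \ref{TH1} rules it out: $D_\mu/N_1$ approaches $1/2$ as $\alpha\to0$, and this persists down to $N_2^*$. Part (ii) covers all local minima, including shallow ones and mixtures of patterns.

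The next two theorems give the size of the error for every $q$.

\begin{theorem}\label{TH2}
Let $q>1$ and $\e\in(0,1)$. There are $r_0,\lambda_0>0$ with the following property. Put $R_p:=r_0N_1$ if $q\le2$ and $R_p:=r_0N_1^{p/2}/\log N_1$ if $q>2$. If $\lambda\ge\max(\lambda_0,(2-p)\log N_1)$, then w.h.p., for all $\mu$ and all $\sigma\in\widehat B_{\mu,R_p}$ with $H^{(p)}(\sigma)\le H^{(p)}(\xi^{(\mu)})$,
\begin{equation}\label{eq:TH2}
\Ham(\sigma,\xi^{(\mu)})\le\max\big(N_1e^{-(1-\e)\lambda/2},\,\log\log N_1\big).
\end{equation}
If $\lambda\ge(2p+\e)\log N_1$, then with probability tending to one every $\xi^{(\mu)}$ is the unique minimiser of $H^{(p)}$ on $\widehat B_{\mu,R_p}$. This holds w.h.p.\ if $\lambda/\log N_1\to\infty$.
\end{theorem}

Suppose the right-hand side of \eqref{eq:TH2} is less than $R_p-1$. Then a sequence of energy-lowering flips started at $\xi^{(\mu)}$ never leaves the ball of that radius, so \eqref{eq:TH2} also bounds $D_\mu$. Applied with $\e/2$, this proves Theorem \ref{TH1}(i).

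For $q<2$, \cite[Theorem 1.1]{G} allows $\alpha N_1^{p/2}$ patterns and $(\log N_1)^{(q-1)/(2-q)}$ errors. By Theorem \ref{TH2} there are no errors at all, for a number of patterns up to order $N_1^{p-1}/\log N_1$.

\begin{theorem}\label{TH3}
Let $q>1$ and $\e\in(0,1)$.
\begin{enumerate}
\item[(i)] Assume either $q\le2$ and $\log N_2=o(N_1)$, or $q>2$ and $N_2\le(1-\e)N_2^*$. There is $\lambda_0=\lambda_0(q,\e)$ such that, if $(1+\e)\lambda\le2\log N_1$, then w.h.p.
\[
\min_\mu D_\mu\ge N_1e^{-(1+\e)\max(\lambda,\lambda_0)/2}.
\]
\item[(ii)] If $q>2$ and $N_2\simeq N_1$, then w.h.p.\ $\min_\mu D_\mu\gtrsim N_1$.
\end{enumerate}
\end{theorem}

Hence, if $\lambda=\gamma\log N_1$ with $\max(2-p,0)<\gamma<2$, then $D_\mu=N_1^{1-\gamma/2+o(1)}$ for all $\mu$. For $q>2$ the error therefore jumps at $N_2^*$ from about $N_1^{p/2}$ to about $N_1/2$. For $q\le2$ and subexponential $N_2$, the fraction of errors vanishes if and only if $N_2=o(N_1^{p-1})$.

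We do not treat the window $N_2\sim N_2^*$, the range $N_2\gg N_1$ for $q>2$, or the best constant in Theorem \ref{TH3}(ii). Nor do we give numerical values of $r_0$ and $\lambda_0$.

Here is the heuristic behind $N_2^*$. A fraction of about $e^{-\lambda/2}$ of the units is flipped by the noise from the other patterns. These flips move the normalised overlaps with those patterns from their Gaussian values $z_\mu$ to solutions of
\begin{equation}\label{eq:heur}
y_\mu=z_\mu+\kappa\sign(y_\mu)|y_\mu|^{p-1},\qquad\kappa\approx N_1^{1-p/2}e^{-\lambda/2}.
\end{equation}
The feedback $\kappa$ stops being negligible at $\lambda=(2-p)\log N_1$. The difficulty is that \eqref{eq:heur} has up to three solutions for each $\mu$, and some of them \emph{reduce} the noise. Exponentially many candidate minima must therefore be excluded. We do this by a first moment computation with precision $e^{o(N_2)}$, which ends in an entropy inequality (Lemma \ref{lem:entropy}).

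\subsection{Related literature}

That the tail of the hidden prior governs retrieval was argued with replica methods in \cite{BGST}; see \cite{BCDS} for a recent study of binary and other priors. Apart from \cite{G}, we know of no rigorous work on the local minima of \eqref{eq:H} for $1<p<2$. None of the results of \cite{G} is used below.

For the Hopfield model, $p=2$, exact retrieval is treated in \cite{MPRV,B} and retrieval with errors in \cite{N,KP,L,FST}; we claim nothing new there. For polynomial energies of integer degree $p$, the scale $N_1^{p-1}$ was established in \cite{N}. The scale $N_1^{p-1}/\log N_1$ for exact retrieval, with the constant $v_p=(2p-3)!!$, appears in \cite{KH,DHLUV,Gay}. For even $p$, replica and cavity computations of the feedback term in \eqref{eq:heur} are in \cite{AGS,OT}.

The proof of Theorem \ref{TH2} follows Newman's energy barrier method \cite{N}. That of Theorem \ref{TH3} uses Loukianova's observation \cite{L} that the local fields are negatively dependent given the overlaps. Both ideas are also used in \cite{G}. Counting the metastable states of the Hopfield model by their first moment goes back to Gardner \cite{Gar}.

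\subsection{Notations}

In the proofs we write
\[
N=N_1,\qquad M=N_2,\qquad s=p-1,\qquad v=v_p,\qquad\phi(t)=\sign(t)|t|^s,
\]
with $\sign(0)=1$, and we assume $N$ large. The constants $c,C>0$ may change from line to line and depend on $p$ and on the other fixed parameters. The symbols $\gtrsim$ and $\simeq$ hide such constants. The transposed patterns are $\tilde\xi^{(i)}:=(\xi_i^{(\mu)})_{\mu\in[M]}$, and $F_J$ flips the coordinates in $J$. The density of $\mathcal N(0,\tau^2)$ is $\gamma_\tau$. Differential entropy is denoted by $h(\cdot)$ and equals $-\infty$ in the absence of a density.

\section{Reduction to the overlaps}

The overlaps of $\sigma$ are $u_\mu:=(\xi^{(\mu)},\sigma)$, and we put $y_\mu:=u_\mu/\sqrt N$. Define
\begin{align*}
w(u)&:=\frac{|u+2|^p-|u-2|^p}{4p}=\frac14\int_{-2}^2\phi(u+t)\,dt,\\
d(u)&:=\frac{|u+2|^p+|u-2|^p-2|u|^p}{4p}=\frac14\int_{-2}^2(2-|t|)\,\phi'(u+t)\,dt.
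\end{align*}
For $\eta=\pm1$ we have $|u-2\eta|^p-|u|^p=2p\,(d(u)-\eta w(u))$. Therefore $\sigma\in\LM$ if and only if
\begin{equation}\label{eq:LM}
\sigma_i\sum_\mu\xi_i^{(\mu)}w(u_\mu)\ge\sum_\mu d(u_\mu)\qquad\text{for all }i\in[N].
\end{equation}
For $p\in(1,2)$, $u\in\Z$ and $t\in\R$, the integral formulas give
\begin{equation}\label{eq:wd}
c|u|^s\le|w(u)|\le|u|^s,\qquad|w(u)-\phi(u)|\le2,\qquad\min(d(t),w'(t))\ge s(|t|+2)^{s-1}.
\end{equation}
In this section and in Section \ref{sect:absence}, $x$ is uniform on $\{-1,1\}^M$.

\begin{lemma}\label{lem:VC}
Let $p\in(1,2)$ and $\delta>0$. There are $\alpha_0,A>0$ such that for $M\le\alpha_0N$, w.h.p., every local minimum with $\max_\mu|u_\mu|\ge\delta N$ satisfies $\sum_\mu|u_\mu|^{2s}\le AN^{2s}$.
\end{lemma}

\begin{proof}
For each $\mu$ the vectors $\xi_i^{(\mu)}\tilde\xi^{(i)}$, $i\in[N]$, are i.i.d. Consider the event that, for all $\mu$, their empirical frequency in every closed half-space through the origin is within $\delta/4$ of its expectation. By the Vapnik--Chervonenkis inequality \cite[Chapters 12--13]{DGL}, it fails with probability at most $8M(eN/M)^Me^{-\delta^2N/512}$. So it holds w.h.p.\ if $\alpha_0$ is small.

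Let $\sigma\in\LM$ have $u_\mu\ge\delta N$, replacing $\sigma$ by $-\sigma$ if needed, and put $w_\nu=w(u_\nu)$. By \eqref{eq:LM}, at least $(1+\delta)N/2$ indices satisfy $(\xi_i^{(\mu)}\tilde\xi^{(i)},w)\ge0$. The Berry--Esseen theorem then gives
\[
\frac12+\frac\delta4\le P_x\Big(w_\mu+\sum_{\nu\ne\mu}x_\nu w_\nu\ge0\Big)\le\frac12+C\|w\|_\infty\Big(\sum_{\nu\ne\mu}w_\nu^2\Big)^{-1/2}.
\]
Since $\|w\|_\infty\le N^s$, we get $\|w\|_2\le CN^s/\delta$, and \eqref{eq:wd} concludes.
\end{proof}

\begin{remark}
For $p=1$, which corresponds to bounded hidden units, the same proof gives $\|w\|_2\le C/\delta$. Then only boundedly many $u_\mu$ are non-zero. As $d(0)=1$, \eqref{eq:LM} forces $M$ to be bounded. So for $p=1$ the conclusion of Theorem \ref{TH1}(ii) holds whenever $C(r)\le N_2\le\alpha_0N_1$.
\end{remark}

Let $\mathcal L_u$ be the event that some local minimum has overlap vector $u$. Given $u$ and a number $0<\Delta\le N^{-s/2}\sum_\mu d(u_\mu)$, set
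\begin{equation}\label{eq:defs}
\begin{aligned}
W_\mu&:=N^{-s/2}w(u_\mu),&U&:=\{x:(x,W)\ge\Delta\},\\
\varpi&:=P(|(x,W)|<\Delta)=1-2P(U),\qquad&f_\mu&:=2E[x_\mu1_U(x)].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:first}
Let $p\in(1,2)$ and $M\ge(\log N)^3$. Uniformly in $u$ and $\Delta$,
\begin{equation}\label{eq:crude}
P(\mathcal L_u)\le N^{-M/2}e^{-N\min(\varpi,1/2)}.
\end{equation}
If $\varpi\le1/2$, then for all $\theta\in\R^M$ with $\|\theta\|_2\le1$,
\begin{equation}\label{eq:sharp}
P(\mathcal L_u)\le\Big(\frac{2+o(1)}{\pi N}\Big)^{M/2}\exp\Big(-N\varpi-(\theta,u-Nf)+\frac N2\|\theta\|_2^2+CN\|\theta\|_2^3\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z:=2E[e^{(\theta,x)}1_U]$, and let $\eta_1,\dots,\eta_N$ be i.i.d.\ with density $2e^{(\theta,x)}1_U/Z$ with respect to the uniform law. By \eqref{eq:LM} and a union bound over $\sigma$,
\begin{equation}\label{eq:tilt}
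P(\mathcal L_u)\le2^NP\Big(\tilde\xi^{(i)}\in U\ \forall i,\ \sum_i\tilde\xi^{(i)}=u\Big)=e^{-(\theta,u)}Z^NP\Big(\sum_i\eta_i=u\Big).
\end{equation}
If $\varpi\le1/2$, then $Z\ge2P(U)^2/E[e^{-(\theta,x)}]\ge c$. The density is thus bounded in $L^2$, and Lemma \ref{lem:atom} bounds the last probability. Since $U$ and $-U$ are disjoint, $E[(\theta,x)^21_U]\le\frac12\|\theta\|_2^2$. Taylor's formula therefore gives
\[
Z\le1-\varpi+(\theta,f)+\tfrac12\|\theta\|_2^2+C\|\theta\|_2^3.
\]
This proves \eqref{eq:sharp}, and $\theta=0$ gives \eqref{eq:crude}. If $\varpi>1/2$, enlarge $U$ in \eqref{eq:tilt} to a set of probability $1/4$ and take $\theta=0$.
\end{proof}

\section{Retrieval}\label{sect:retrieval}

In this section we prove Theorem \ref{TH2}. Put $\lambda':=\min(\lambda,(\log N)^2)$ and $\bar M:=N^s/(v\lambda')\ge M$.

\begin{lemma}\label{lem:barrier}
Assume $\lambda\ge\max(1,(2-p)\log N)$ and let $\e'>0$. There are $c_1>0$ and an event $\Omega$, holding w.h.p., such that for all small $r_0$ and all $J\subset[N]$ with $1\le|J|=k\le R_p$,
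\[
P\big(\Omega,\ H^{(p)}(F_J\xi^{(1)})\le H^{(p)}(\xi^{(1)})\big)\le e^{-(1-\e')k\theta_k/2},\qquad\theta_k:=\min\big(\lambda',c_1\sqrt{N/k}\big).
\]
\end{lemma}

\begin{proof}
We may assume $\xi^{(1)}=(1,\dots,1)$. Let $u_\mu$ be its overlaps, $X_\mu:=\sum_{i\in J}\xi_i^{(\mu)}$ and $Y_\mu:=u_\mu-X_\mu$. Fix $\delta$ small in terms of $\e'$. For $r_0$ small, $N^p-(N-2k)^p\ge2p(1-\delta)kN^s$. So the event in question implies
\begin{equation}\label{eq:noise}
\sum_{\mu\ge2}\Phi_\mu\ge2p(1-\delta)kN^s,\qquad\Phi_\mu:=|Y_\mu-X_\mu|^p-|Y_\mu+X_\mu|^p.
\end{equation}

\emph{The case $p<2$.} Here $\theta_k=\lambda'$. Let $\Omega$ be the event that $\sum_{\mu\ge2}|u_\mu|^{2s}\le(1+\delta)v\bar MN^s$ and
\begin{equation}\label{eq:X}
\sum_{\mu\ge2}X_\mu^2\le4|J|\,(\bar M+2|J|\log N)\qquad\text{for all }J\subset[N].
\end{equation}
The first condition holds w.h.p.\ by Bernstein's inequality. Since $E[e^{X_\mu^2/4k}]\le\sqrt2$, the second fails for a given $J$ with probability at most $e^{-\bar M/2}N^{-2k}$. Hence $\Omega$ holds w.h.p.

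As $\phi$ is $s$-H\"older, $\Phi_\mu\le-2p\,\phi(u_\mu)X_\mu+C|X_\mu|^p$. By H\"older's inequality, \eqref{eq:X}, $\bar M\le CN^s/\log N$ and $k\le R_p$,
\[
\sum_{\mu\ge2}|X_\mu|^p\le C\big(k\bar M+k^p\bar M^{1-p/2}(\log N)^{p/2}\big)\le C\,(o(1)+r_0^s)\,kN^s.
\]
So on $\Omega$, for $r_0$ small, \eqref{eq:noise} implies $-\sum_{\mu\ge2}\phi(u_\mu)X_\mu\ge(1-2\delta)kN^s$. Given $u$, the $X_\mu$ are independent sums of $k$ signs sampled without replacement. By \cite[Theorem 4]{Ho},
\[
E\big[e^{t(X_\mu-ku_\mu/N)}\mid u\big]\le e^{kt^2/2}.
\]
Also $\phi(u_\mu)u_\mu\ge0$. The Chernoff bound now gives a probability at most $\exp\big(-\frac{(1-2\delta)^2}{1+\delta}\frac{k\lambda'}2\big)$.

\emph{The case $p\ge2$.} Let $\Omega$ be the whole space. Put $\Theta:=\theta_k\Phi_2/(2pN^s)$, $\hat X:=|X_2|/\sqrt k$, $\hat Y:=|Y_2|/\sqrt N$ and $\omega:=\theta_k\sqrt{k/N^s}\le c_1$. The mean value theorem gives $|\Theta|\le\theta_k|X_2|\big((|X_2|+|Y_2|)/N\big)^s$. As $|X_2|+|Y_2|\le N$ and $s\ge1$, we get both
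\[
|\Theta|\le\omega\hat X(\sqrt{r_0}\hat X+\hat Y)^s\qquad\text{and}\qquad|\Theta|\le c_1\hat X(\hat X+\hat Y).
\]
The variables $\hat X,\hat Y$ are independent and sub-Gaussian. For $c_1$ and $r_0$ small it follows that $E\Theta^2\le(1+\delta)v\omega^2$, $E\Theta^8\le C\omega^8$ and $Ee^{2|\Theta|}\le C$. Since $\Theta$ is symmetric,
\[
Ee^\Theta\le1+\tfrac12E\Theta^2+E[\Theta^4e^{|\Theta|}]\le\exp\big(\tfrac12(1+2\delta)v\omega^2\big).
\]
Finally $Mv\omega^2\le k\theta_k^2/\lambda'\le k\theta_k$. So \eqref{eq:noise} has probability at most $e^{-(1-4\delta)k\theta_k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
Choose $\e'\le\e/2$ with $(1-\e')(2p+\e)>2p$. Let $P_k$ be the probability that $\Omega$ holds and some point at distance $k\le R_p$ from $\xi^{(1)}$ has energy at most $H^{(p)}(\xi^{(1)})$. By Lemma \ref{lem:barrier},
\[
P_k\le\Big(\frac{eN}k\,e^{-(1-\e')\theta_k/2}\Big)^k.
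\]
If $\theta_k<\lambda'$ and $r_0$ is small, this is at most $e^{-c\sqrt N}$.

Suppose $\theta_k=\lambda'$ and $k$ exceeds the right-hand side of \eqref{eq:TH2}. Then $k\ge Ne^{-(1-\e)\lambda'/2}$, so $P_k\le e^{-ck\lambda'}$ for $\lambda_0$ large. Moreover $k\lambda'/\log N\to\infty$, because either $\lambda'\ge\log N$ or $k\ge\sqrt N$. A union bound over $k$ and over the $M\le N^s$ patterns gives \eqref{eq:TH2}.

If $\lambda\ge(2p+\e)\log N$, we sum over all $k\ge1$ and obtain
\[
M\sum_kP_k\le CN^pe^{-(1-\e')\lambda'/2}+e^{-c\sqrt N}.
\]
This gives the last two assertions.
\end{proof}

\section{Absence of retrieval for $p\in(1,2)$}\label{sect:absence}

By Lemma \ref{lem:VC} with $\delta=1-2r$, Theorem \ref{TH1}(ii) follows from the next statement.

\begin{proposition}
Let $p\in(1,2)$, $A,\e>0$ and $M\ge(1+\e)N_2^*$. Then w.h.p.\ $\mathcal L_u$ occurs for no $u$ in
\[
\mathcal U:=\Big\{u\in(N+2\Z)^M:\ \|u\|_\infty\le N,\ \sum_\mu|u_\mu|^{2s}\le AN^{2s}\Big\}.
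\]
\end{proposition}

The proof has five steps. We call a set of vectors $u$ \emph{negligible} if w.h.p.\ $\mathcal L_u$ occurs for none of them.

\emph{Step 1: counting.} Let $a:=(AN^s/M)^{1/(2s)}$. On $\mathcal U$ we have $\sum_\mu|y_\mu/a|^{2s}\le M$, so
\[
\card\mathcal U\le e^M\Big(\sum_{j\in\Z}e^{-|j/(a\sqrt N)|^{2s}}\Big)^M\le\big(C(1+a\sqrt N)\big)^M.
\]
If $M\ge A'N^s$ for a large constant $A'$, then \eqref{eq:crude} gives $\sum_{u\in\mathcal U}P(\mathcal L_u)\le2^{-M}$ and we are done. From now on, therefore,
\begin{equation}\label{eq:range}
cN^s/\log N\le M\le A'N^s,\qquad\card\mathcal U\le N^{M/2}(\log N)^{CM}.
\end{equation}
For $u\in\mathcal U$ let $B$ consist of the $\lceil M/(\log N)^2\rceil$ indices with the largest $|u_\mu|$, ties being broken by index. Put $S:=[M]\setminus B$ and $m:=|S|\sim M$. There are $e^{O(M/\log N)}$ possible pairs $(B,u_B)$. For $\mu\in S$ we have $|y_\mu|^{2s}\le AN^s/|B|\le C(\log N)^3$, so
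\[
|y_\mu|,\ |W_\mu|\le\Lambda:=(\log N)^{2/s},\qquad\mu\in S.
\]
By \eqref{eq:wd} we may use in \eqref{eq:defs} the value
\[
\Delta:=\frac1{\sqrt N}\sum_{\mu\in S}\psi_N(y_\mu),\qquad\psi_N(y):=s\Big(|y|+\frac1{\log N}\Big)^{s-1}.
\]
Note that $c/\Lambda\le\psi_N(y_\mu)\le\log N$ for $\mu\in S$. Finally, for $S'\subset[M]$ let $X_{S'}:=\sum_{\mu\in S'}x_\mu W_\mu$, and set
\[
\tau^2:=\sum_{\mu\in S}W_\mu^2,\qquad\rho:=E[\gamma_\tau(X_B)],\qquad\kappa:=2\rho\sqrt N.
\]
These three numbers are deterministic functions of $u$.

\emph{Step 2: removing arithmetic structure.} Let $T:=\sqrt{N/M}$. Call $u$ \emph{regular} if
\[
\sum_{\mu\in S}\sin^2(tW_\mu)\ge M^s\qquad\text{for all }t\in[1/\Lambda,T].
\]
If $u$ is not regular, the sum is at most $2M^s$ for some $t$ in a grid of mesh $N^{-2}$ in this interval. For at least $M/2$ indices $\mu\in S$, the number $tW_\mu$ is then within $\epsilon:=5M^{(s-1)/2}$ of $\pi\Z$.

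We count the integers $|j|\le\Lambda\sqrt N$ for which $tN^{-s/2}w(j)$ is within $\epsilon$ of $\pi\Z$. By \eqref{eq:wd}, this sequence has increments at least $ct/(\Lambda\sqrt N)$, and it comes close to at most $Ct\Lambda$ points of $\pi\Z$. The count is thus at most
\[
Ct\Lambda\big(1+\epsilon\Lambda\sqrt N/t\big)\le N^{1/2-c}.
\]
Choosing $(B,u_B)$, $t$, the indices and then the values, we find at most
\[
e^{o(M)}\,2^M\,(N^{1/2-c})^{M/2}\,(3\Lambda\sqrt N)^{M/2}\le N^{M/2-cM/3}
\]
irregular vectors. By \eqref{eq:crude} they form a negligible set.

Let $u$ be regular. Taking $t=1$ gives $\tau\ge M^{s/2}$, hence $\Delta/\tau\le CN^{-(1-s)^2/2}\log N$. So $\Delta+\Lambda\le\tau N^{-c}$, and also $1/T\le N^{-c}\Delta$. Let $S'$ be $S$, or $S$ with one index removed. Condition on $X_B$. If $|X_B|\le\tau\log N$, apply Lemma \ref{lem:LLT} to $X_{S'}$; removing one index changes the Gaussian density there by a factor $1+O(N^{-c})$. Otherwise use Hoeffding's inequality. For every interval $I\subset[-\Delta-\Lambda,\Delta+\Lambda]$ we obtain
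\[
P(X_B+X_{S'}\in I)=\rho\big(|I|(1+O(N^{-c}))+O(1/T)\big)+O(N^{-2}).
\]
Now
\[
f_\mu=\sign(W_\mu)\,P\big(\Delta-|W_\mu|\le X_B+X_{S\setminus\{\mu\}}<\Delta+|W_\mu|\big),\qquad\mu\in S,
\]
and $W_\mu=\phi(y_\mu)+O(N^{-s/2})$. Therefore
\begin{align}
N\varpi&=(1+O(N^{-c}))\,\kappa\sum_{\mu\in S}\psi_N(y_\mu)+O(N^{-1}),\label{eq:slab}\\
\sqrt Nf_\mu&=\kappa\big(\phi(y_\mu)+O(N^{-c})\big)+O(N^{-1}),\qquad\mu\in S.\label{eq:chow}
\end{align}

\emph{Step 3: the noise must be smaller than typical.} If $\kappa>\Lambda\log N$, then $N\min(\varpi,\frac12)\ge cM\log N$ by \eqref{eq:slab}. These vectors are negligible by \eqref{eq:crude} and \eqref{eq:range}. Let $\mathcal U_1$ be the set of regular $u\in\mathcal U$ with $\kappa\le\Lambda\log N$.

We claim that $P(|X_B|\le N^{s/2})\ge c$. We know that $|W_\mu|\le N^{s/2}$ and $\sum_\mu W_\mu^2\le AN^s$. Hence $B$ can be split into at most $4A+1$ groups, each of which is a singleton or has $\sum W_\mu^2\le N^s/2$. The group sums are independent and symmetric, and each has modulus at most $N^{s/2}$ with probability at least $1/2$. Given such moduli, some choice of signs makes the total at most $N^{s/2}$ in modulus. This proves the claim with $c=4^{-4A-1}$.

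Since $\tau^2\le AN^s$, the claim gives
\[
\kappa\ge cN^{(1-s)/2}\exp\big(-N^s/(2\tau^2)\big).
\]
On $\mathcal U_1$ this forces $\tau^2\le(1+o(1))N^s/((1-s)\log N)=(1+o(1))\,vN_2^*$. As $M\ge(1+\e)N_2^*$,
\begin{equation}\label{eq:small}
\frac1m\sum_{\mu\in S}|y_\mu|^{2s}\le\frac v{1+\e/2},\qquad u\in\mathcal U_1.
\end{equation}

\emph{Step 4: the overlaps without feedback are Gaussian.} For $u\in\mathcal U_1$ and $\mu\in S$ put
\begin{equation}\label{eq:z}
z_\mu:=y_\mu-\sqrt Nf_\mu=y_\mu-\kappa\phi(y_\mu)+O(N^{-c}),
\end{equation}
where we used \eqref{eq:chow}. We compare the deterministic vector $z$ with the random vector
\[
z^0_\mu:=\frac1{\sqrt N}\sum_i\xi_i^{(\mu)}\sign\Big(\sum_{\nu\in B}\xi_i^{(\nu)}W_\nu\Big),\qquad\mu\in S.
\]
For fixed $(B,u_B)$, the $z_\mu^0$ are i.i.d.\ normalised sums of $N$ independent signs. By the Dvoretzky--Kiefer--Wolfowitz inequality, their empirical distribution function is uniformly within $2(\log N)^{-1/4}$ of the Gaussian one, except with probability $2e^{-2m/\sqrt{\log N}}$. Thus w.h.p.\ this holds for all $(B,u_B)$ at once.

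Let $\chi(x):=1_U(x)-1_U(-x)-\sign(X_B)$, so that $E[x_\mu\chi(x)]=f_\mu$ for $\mu\in S$. On $\mathcal L_u$, by \eqref{eq:LM}, the local minimum is $\sigma_i=1_U(\tilde\xi^{(i)})-1_U(-\tilde\xi^{(i)})$. Hence on $\mathcal L_u$
\[
\sqrt N(z-z^0)=V:=\sum_i\Big(\tilde\xi_S^{(i)}\chi(\tilde\xi^{(i)})-E[x_S\chi(x)]\Big).
\]
If $\chi(x)\ne0$, then $|X_S|\ge|X_B|-\Delta$. By Hoeffding's and Jensen's inequalities and $\Delta\le\tau$,
\[
P(\chi\ne0)\le CE\big[e^{-X_B^2/(4\tau^2)}\big]\le C(\rho\tau)^{1/2}\le C\big(\kappa\Lambda\sqrt{M/N}\big)^{1/2}\le N^{-c}.
\]
Let $b\in\R^S$ be a unit vector and $Y:=(b,x_S)\chi(x)$. For $0\le t\le1$, Cauchy--Schwarz gives
\[
\log Ee^{t(Y-EY)}\le t^2E[Y^2e^{|Y|}]\le t^2N^{-c}.
\]
The choice $t=\sqrt{M/N}(\log N)^3$ yields
\[
P\Big((b,V)\ge\frac{\sqrt{NM}}{2\log N}\Big)\le e^{-M(\log N)^2/3}.
\]
Take a union bound over a $\frac12$-net of the sphere with at most $5^M$ points, and over the at most $(N+1)^M$ vectors $u$. W.h.p., $\|V\|_2\le\sqrt{NM}/\log N$ for all $u\in\mathcal U_1$, and so $\|z-z^0\|_2^2=o(m)$ whenever $\mathcal L_u$ occurs.

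Consequently there is a deterministic sequence $\epsilon_N\to0$ with the following property. Let $\mathcal U_2$ be the set of $u\in\mathcal U_1$ for which the empirical law of $(y_\mu-\kappa\phi(y_\mu))_{\mu\in S}$ is within L\'evy distance $\epsilon_N$ of $\mathcal N(0,1)$. Then $\mathcal U_1\setminus\mathcal U_2$ is negligible. We may assume $\epsilon_N\ge1/\log N$.

\emph{Step 5: the entropy is negative.} For $u\in\mathcal U_2$ we have $\varpi=o(1)$ by \eqref{eq:slab}. Apply \eqref{eq:sharp} with $\theta_S=z/\sqrt N$ and $\theta_B=0$. Then $N\|\theta\|_2^3=o(M)$, and \eqref{eq:slab} and \eqref{eq:z} give
\[
P(\mathcal L_u)\le e^{o(M)}\prod_{\mu\in S}\frac2{\sqrt{2\pi N}}\,e^{-G_\kappa(y_\mu)},\qquad
G_\kappa(y):=\tfrac12\big(y-\kappa\phi(y)\big)^2+\kappa\psi_N(y).
\]
Now regard $\kappa\ge0$ as a free parameter. Let $\mathcal Y(\kappa)$ be the finite set of $y\in(N^{-1/2}(N+2\Z))^m$ which satisfy \eqref{eq:small} and for which the empirical law of $(y_\mu-\kappa\phi(y_\mu))_\mu$ is within $2\epsilon_N$ of $\mathcal N(0,1)$. Let $Z_N(\kappa)$ be the sum of the above product over $\mathcal Y(\kappa)$. Sorting the vectors $u$ by $(B,u_B)$ and by the value of $\kappa$ rounded to a multiple of $1/N$, we get
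\[
\sum_{u\in\mathcal U_2}P(\mathcal L_u)\le e^{o(M)}\sup_{\kappa\ge0}Z_N(\kappa).
\]
It remains to show that the supremum is at most $e^{-cm}$. Suppose instead that $\log Z_N(\kappa_N)\ge-o(m)$ along a subsequence.

Draw $y\in\mathcal Y(\kappa_N)$ with probability proportional to its weight in $Z_N(\kappa_N)$. Let $Y_N'$ be a uniformly chosen coordinate of $y$, and let $Y_N$ be $Y_N'$ plus an independent uniform variable on $[-N^{-1/2},N^{-1/2}]$. Writing $\mathsf H$ for Shannon entropy, we have $h(Y_N)=\mathsf H(Y_N')+\log(2/\sqrt N)$. Subadditivity and concavity give $\mathsf H(y)\le m\mathsf H(Y_N')$. Hence
\begin{equation}\label{eq:var}
\begin{aligned}
\frac{\log Z_N(\kappa_N)}m&=\frac{\mathsf H(y)}m+\log\frac2{\sqrt{2\pi N}}-EG_{\kappa_N}(Y_N')\\
&\le h(Y_N)-\tfrac12\log(2\pi)-EG_{\kappa_N}(Y_N').
\end{aligned}
\end{equation}
By \eqref{eq:small}, along a further subsequence $\kappa_N\to\kappa\in[0,\infty]$, and $Y_N$, $Y_N'$ converge in law to some $Y$ with
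\begin{equation}\label{eq:contra}
E|Y|^{2s}<v.
\end{equation}
The variables $|Y_N|^s$ are uniformly integrable, and relative entropy with respect to the law proportional to $e^{-|y|^s}dy$ is lower semicontinuous. So $\limsup h(Y_N)\le h(Y)<\infty$. Also $\liminf E\psi_N(Y_N')\ge E\phi'(Y)>0$. Thus \eqref{eq:var} forces $\kappa<\infty$.

It follows that $Y-\kappa\phi(Y)$ is standard Gaussian, and then $\kappa>0$ by \eqref{eq:contra}. Fatou's lemma in \eqref{eq:var} gives
\[
h(Y)\ge\tfrac12\log(2\pi e)+\kappa E\phi'(Y).
\]
By Lemma \ref{lem:entropy} this contradicts \eqref{eq:contra}. The proposition and Theorem \ref{TH1} are proved.\qed

\section{Lower bounds on the error}

\begin{proof}[Proof of Theorem \ref{TH3}]
Put
\[
\bar\lambda:=\max(\lambda,\lambda_0),\qquad k:=Ne^{-(1+\e)\bar\lambda/2}\ge1,\qquad\Sigma^2:=vMN^s,\qquad G:=\sqrt{\bar\lambda}\,\Sigma.
\]
We take $\lambda_0\ge1$, so that $G\ge\max(N^s,\Sigma)$. In case (ii) we have $\bar\lambda=\lambda_0$, and we allow $\lambda_0$ to depend on the bounds on $M/N$. We must exclude local minima from $\widehat B_{1,k}$, which has at most $(eN/k)^k\le e^{2k\bar\lambda}$ points. We condition on $\xi^{(1)}$, and below $\mu$ ranges over $\{2,\dots,M\}$.

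Fix $\delta$ small in terms of $\e$, and then $L$ large. Call $\sigma$ \emph{typical} if its overlaps satisfy
\begin{gather*}
\max_\mu|u_\mu|\le\frac N2,\qquad\sum_{\mu:\,|y_\mu|\le L}w(u_\mu)^2\ge(1-\delta)\Sigma^2,\\
\Gamma:=\sum_\mu\Big(\frac{u_\mu w(u_\mu)}N-d(u_\mu)\Big)\le\delta G.
\end{gather*}

\emph{Step 1: all points of the ball are typical.} Let $p\ge2$ and fix $\sigma$. By Hoeffding's inequality the first two conditions fail with probability at most $2Me^{-N/8}+e^{-cM}$, and $M\ge N/(v\bar\lambda)$. The summands $\Gamma_\mu$ of $\Gamma$ are independent. They are centred, because flipping a unit preserves the law of $u_\mu$. They satisfy
\[
|\Gamma_\mu|\le CN^{p/2-1}(1+|y_\mu|^p)\le CN^{p-2}(1+y_\mu^2).
\]
So $Ee^{t\Gamma_\mu}\le\exp(Ct^2N^{p-2})$ for $0\le t\le cN^{2-p}$. Since $MN^{p-2}\le CG^2/N$, the choice $t=c\delta N/G$ gives $P(\Gamma>\delta G)\le e^{-cN}$. Thus $\sigma$ is atypical with probability at most $e^{-cN/\bar\lambda}$, with $c$ independent of $\lambda_0$. For $\lambda_0$ large, $2k\bar\lambda\le cN/(2\bar\lambda)$, and a union bound over the ball applies.

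Case (ii) differs only in the bound on $\Gamma$. Outside an event of probability $e^{-cN}$ we have $\Gamma\le N^{p/2-1}\sum_\mu|y_\mu|^p\le C\Sigma$. This is at most $\delta G$ for $\lambda_0$ large.

In case (i) with $p<2$ we have $k\le N^{p/2-c}$ and $M\simeq N^s/\log N$. By \eqref{eq:X}, w.h.p.\ $\|y(\sigma)-y(\xi^{(1)})\|_2^2=o(M)$ uniformly on the ball. The coordinates of $y(\xi^{(1)})$ are i.i.d. So w.h.p., uniformly on the ball, $y(\sigma)$ has an asymptotically Gaussian empirical law and $\|y(\sigma)\|_2^2\le2M$. This gives the first two conditions, and $\Gamma\le CMN^{p/2-1}=o(\Sigma)$.

\emph{Step 2: typical points are not minima.} If $\sigma\in\LM$ is typical, then \eqref{eq:LM} gives, for all $i$,
\[
V_i:=\sum_\mu w(u_\mu)\Big(\xi_i^{(\mu)}\sigma_i-\frac{u_\mu}N\Big)\ge-\Gamma-w(N)\ge-(1+2\delta)G.
\]
Condition on typical overlaps. For each $\mu$, the summands indexed by $i\in[N]$ form a uniform random permutation of a fixed vector, independently over $\mu$. Hence the $V_i$ are negatively associated \cite{JP}. The probability of all $N$ inequalities is therefore at most $e^{-NQ}$, where $Q:=P(V_1<-(1+2\delta)G\mid u)$.

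The part of $V_1$ with $|y_\mu|>L$ is centred, and its fourth moment is at most $C$ times its squared variance. So it is non-positive with probability at least $c$. The other part is independent of it, has variance at least $(1-2\delta)\Sigma^2$, and has summands of size $O(N^{s/2})=o(\Sigma/\sqrt{\bar\lambda})$.

We use Kolmogorov's lower exponential bound \cite[Theorem 5.2.2]{St}. It states that a sum of independent centred variables with total variance $b^2$ exceeds $tb$ with probability at least $e^{-(1+\delta)t^2/2}$, provided $t\ge t_0(\delta)$ and the summands are bounded by $c(\delta)b/t$. For $\delta$ small and $\lambda_0$ large it yields $Q\ge ce^{-(1+\e/2)\bar\lambda/2}$.

So $NQ\ge cke^{\e\bar\lambda/4}\ge4k\bar\lambda$, and the ball contains a typical local minimum with probability at most $\exp(-cNe^{-(1+\e/2)\bar\lambda/2})$. This bound and those of Step 1 survive a union bound over the $M$ patterns. Indeed, if $\lambda\ge\lambda_0$ they are superpolynomially small and $M$ is polynomial in $N$. Otherwise they are $e^{-cN}$ and $\log M=o(N)$.
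\end{proof}

\appendix

\section{Local estimates}

\begin{lemma}\label{lem:atom}
Let $M\ge(\log N)^3$. Let $\eta_1,\dots,\eta_N$ be i.i.d.\ on $\{-1,1\}^M$, with a density $F$ relative to the uniform law such that $E[F(x)^2]\le C_0$. For fixed $C_0$, uniformly in $F$ and $u$,
\[
P\Big(\sum_i\eta_i=u\Big)\le\Big(\frac{2+o(1)}{\pi N}\Big)^{M/2}.
\]
\end{lemma}

\begin{proof}
Let $a_{i\mu}$ be the conditional mean of $\eta_{i\mu}$ given $\eta_{i1},\dots,\eta_{i,\mu-1}$, and put $Q_i:=\sum_\mu a_{i\mu}^2$. Then $F(\eta_i)=\prod_\mu(1+\eta_{i\mu}a_{i\mu})$. The conditional mean of $(1+\eta_{i\mu}a_{i\mu})^{-1/2}$ is
\[
\tfrac12\big(\sqrt{1+a_{i\mu}}+\sqrt{1-a_{i\mu}}\big)\le e^{-a_{i\mu}^2/8}.
\]
Hence $E[F(\eta_i)^{-1/2}e^{Q_i/8}]\le1$, and Cauchy--Schwarz gives $Ee^{Q_i/16}\le(EF(\eta_i)^{1/2})^{1/2}\le C_0^{1/4}$. So, except with probability $N^{-M}$,
\[
\sum_iQ_i\le16(N\log C_0+M\log N).
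\]
Call $\mu$ good if $\sum_ia_{i\mu}^2\le N/\log N$. Under the last bound, at most $\ell$ indices are not good, where $\ell:=16\log N\,(\log C_0+M\log N/N)=o(M/\log N)$.

Reveal the coordinates $\mu=1,2,\dots$ of all the $\eta_i$ in order. Whether $\mu$ is good is determined by the past. A sign with mean $a$ has a characteristic function of squared modulus $1-(1-a^2)\sin^2t$. So for good $\mu$, by Fourier inversion, the conditional probability that $\sum_i\eta_{i\mu}=u_\mu$ is at most
\[
\beta:=\frac1\pi\int_{-\pi/2}^{\pi/2}\exp\Big(-\frac N2\Big(1-\frac1{\log N}\Big)\sin^2t\Big)\,dt=\Big(\frac{2+o(1)}{\pi N}\Big)^{1/2}.
\]
Thus $\prod_{\nu\le\mu}1_{\{\sum_i\eta_{i\nu}=u_\nu\}}\,\beta^{-1_{\{\nu\text{ good}\}}}$ is a supermartingale. It follows that $P(\sum_i\eta_i=u)\le\beta^{M-\ell}+N^{-M}$.
\end{proof}

\begin{lemma}\label{lem:LLT}
Fix $c_0>0$. Let $X=\sum_\mu x_\mu W_\mu$ with independent uniform signs $x_\mu$, and let $\tau^2=\sum_\mu W_\mu^2\le N^2$. Let $\Lambda\ge1$ and $1\le T\le N$ satisfy
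\[
\max_\mu|W_\mu|\le\Lambda\le\tau N^{-c_0},\qquad\sum_\mu\sin^2(tW_\mu)\ge N^{c_0}\quad\text{for }t\in[1/\Lambda,T].
\]
Then, uniformly over $|a|\le2\tau\log N$ and over intervals $I\subset[-\tau N^{-c_0},\tau N^{-c_0}]$,
\[
P(X\in a+I)=\gamma_\tau(a)\big(|I|(1+O(N^{-c}))+O(1/T)\big).
\]
\end{lemma}

\begin{proof}
Let $P_\theta$ be the law tilted by $e^{\theta X}$, with $\theta=a/\tau^2$. Then $|\theta W_\mu|\le2N^{-c_0}\log N$, and expanding $\log\cosh$ gives
\[
P(X\in a+I)=e^{-a^2/(2\tau^2)}(1+O(N^{-c}))\,P_\theta(X-a\in I).
\]
Let $\varphi$ be the characteristic function of $X-a$ under $P_\theta$. The same expansion gives $\varphi(t)=e^{-t^2\tau^2/2}(1+O(N^{-c}))$ for $|t|\le\tau^{-1}\log N$. For all $t$ we have $|\varphi(t)|\le\exp(-\frac14\sum_\mu\sin^2(tW_\mu))$. This is at most $e^{-t^2\tau^2/8}$ for $|t|\le1/\Lambda$, and at most $e^{-N^{c_0}/4}$ for $1/\Lambda\le|t|\le T$. Hence
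\[
\int_\R\big|\varphi(t)1_{\{|t|\le T\}}-e^{-t^2\tau^2/2}\big|\,dt=O(N^{-c}/\tau).
\]
Selberg's functions \cite{Va} satisfy $\Psi_-\le1_I\le\Psi_+$ and $\|\Psi_\pm-1_I\|_1\le2\pi/T$, and their Fourier transforms are supported in $[-T,T]$. By Fourier inversion,
\[
E_\theta\Psi_\pm(X-a)=\int\Psi_\pm\gamma_\tau+O\big(\|\Psi_\pm\|_1N^{-c}/\tau\big)=\gamma_\tau(0)\big(|I|(1+O(N^{-c}))+O(1/T)\big).\qedhere
\]
\end{proof}

\section{An entropy inequality}

\begin{lemma}\label{lem:entropy}
Let $s\in(0,1)$, $\kappa>0$ and $\phi(t)=\sign(t)|t|^s$. Suppose that $Y-\kappa\phi(Y)$ is standard Gaussian and that $h(Y)\ge h(g)+\kappa E\phi'(Y)$. Then $E|Y|^{2s}\ge E|g|^{2s}$.
\end{lemma}

\begin{proof}
Put $\theta:=\kappa^{-1/(1-s)}$ and $x:=\theta|Y|$, and define
\[
\zeta=\zeta(x):=|x-x^s|,\qquad k:=x^{s-1},\qquad K:=sk=\kappa\phi'(Y).
\]
Then $\zeta$ has the law of $\theta|g|$. Since $h(|Y|)\ge h(Y)-\log2$, with equality for $g$,
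\begin{equation}\label{eq:ent}
EK\le h(x)-h(\zeta).
\end{equation}
Suppose for a contradiction that $Ex^{2s}<E\zeta^{2s}$.

\emph{Case 1: $s\ge1/3$.} Write $\|x\|_a=(Ex^a)^{1/a}$. We have $h(\zeta)=\log\theta+\frac12\log(\pi e/2)\ge\log\theta+0.725$. The maximum entropy bound on $(0,\infty)$ reads
\[
h(x)\le\log\|x\|_a+\frac{1+\log a}a+\log\Gamma\Big(1+\frac1a\Big).
\]
If $s\ge1/2$, take $a=1$ and use $\|x\|_1\le\|\zeta\|_2=\theta$. This gives $EK\le0.275$. If $s<1/2$, take $a=2/3$ and use $\|x\|_{2/3}\le\|\zeta\|_1=\theta\sqrt{2/\pi}$. This gives $EK\le1.177-0.225-0.725=0.227$. In both cases $Ek<1$. We get a contradiction from the pointwise inequality
\[
x^{2s}-\zeta^{2s}\ge\tfrac23(1-k),
\]
which we now check.
\begin{itemize}
\item If $x\ge1$, then $x-\zeta=x^s$. The left-hand side is at least $(x^s)^{2s}\ge1$ when $s\ge1/2$. By concavity it is at least $2sx^{3s-1}\ge2/3$ when $s<1/2$.
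\item If $1<k\le2$, then $\zeta=x(k-1)\le x$, so the left-hand side is non-negative.
\item If $k>2$, then $\zeta\le x^{1/3}-x<0.39$, so $\zeta^{2s}<2/3$.
\end{itemize}

\emph{Case 2: $s<1/3$.} Put $n:=s/(1-s)<1/2$ and $L(t):=(t^{2s}-1)/(2s)$. On $[0,1]$ the function $\zeta(\cdot)$ is concave, vanishes at both ends and has maximum $1/b$, where $b:=(1+n)^{1+n}n^{-n}\ge1$. Let $X:=bx$ and $r:=b\zeta$. Our assumption becomes
\begin{equation}\label{eq:assump}
E[L(X)-L(r)]<0.
\end{equation}

(a) We first show that
\begin{equation}\label{eq:loss}
3\big(L(1-r)-L(X)\big)\le K-s\qquad\text{for }0<x\le1.
\end{equation}
In this range $K\ge s$, $X=nK^{-1-n}$ and $r=(1+n)K^{-n}-X$. If $K\le2$, then $K^n\le1+n$, so $1-r\le X$ and \eqref{eq:loss} holds. For $K\ge1$,
\[
\frac{1-r}n=(1+n)\int_1^Kt^{-1-n}\Big(1-\frac1t\Big)dt\le(1+n)\Big(\log K-1+\frac1K\Big).
\]
In particular $\ell(K):=L(1-r)-L(X)$ is increasing on $[1,\infty)$. Let $K\ge e$. From $1-e^{-t}\le t/(1+t/2)$ we get
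\[
-L(K^{-1-n})=(1+n)\frac{1-K^{-2n}}{2n}\le\frac{(1+n)\log K}{1+n\log K}\le\log K.
\]
Moreover $n^{2s}(1+n)\le1$, because $(1+n)\log(1+n)\le\frac54n\le2n\log(1/n)$. Together with $L(t)\le t-1$, these bounds give
\[
\ell(K)=n^{2s}\Big(L\Big(\frac{1-r}n\Big)-L(K^{-1-n})\Big)\le2\log K-2+\frac1K,\qquad K\ge e.
\]
On $[e,\infty)$ the function $K-\frac13-3(2\log K-2+1/K)$ is smallest at $K=3+\sqrt6$, where it exceeds $0.39$. This proves \eqref{eq:loss} for $K\ge e$. For $2\le K\le e$ we have $3\ell(K)\le3\ell(e)\le3/e<K-s$.

(b) Let $\mathsf g$ be the density of $\zeta$, which is decreasing, and define
\[
\omega(x):=\begin{cases}1-K,&r>1,\\[2pt]\exp\big(-0.71-K+3L(1-r)-3L(X)\big),&r\le1.\end{cases}
\]
We claim that $\int_0^\infty\mathsf g(\zeta(x))\,\omega(x)\,dx\le1$. For $x>1$ we have $d\zeta=(1-K)\,dx$, so the region $r>1$ contributes $P(r>1)$.

By concavity, $\{x\in[0,1]:\zeta(x)\le t\}$ has length at most $bt$. As $\mathsf g$ is decreasing, $\int_0^1\mathsf g(\zeta(x))\,dx\le bP(r\le1)$. Put $\beta:=be^{-s}$. By \eqref{eq:loss}, the region $x\le1$ contributes at most $e^{-0.71}\beta P(r\le1)$.

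In the remaining region, $x>1$ and $r\le1$, we have $K\le s$, $L(1-r)\le0$ and $L(X)\ge\log b$. Its contribution is at most
\[
e^{-0.71}\,b^{-3}\frac{e^{-s}}{1-s}\,P(r\le1)\le e^{-0.71}\beta^{-3}P(r\le1).
\]
The derivative of $\log\beta$ in $n$ is $\log(1+1/n)-(1+n)^{-2}>0$. So $1\le\beta\le\frac{3\sqrt3}2e^{-1/3}<1.862$. By convexity $\beta+\beta^{-3}<2.02<e^{0.71}$, and the claim follows.

(c) By (b) and Gibbs' inequality, $h(x)\le h(\zeta)-E\log\omega(x)$. Combining this with \eqref{eq:ent} and \eqref{eq:assump},
\begin{equation}\label{eq:last}
\begin{aligned}
0<{}&E\big[\big(-K-\log(1-K)-3L(X)+3L(r)\big)1_{\{r>1\}}\big]\\
&+E\big[\big(0.71-3L(1-r)+3L(r)\big)1_{\{r\le1\}}\big].
\end{aligned}
\end{equation}
For $r>1$ we have $L(X)-L(r)\ge\log(X/r)=-\log(1-k)$. Comparing power series, $-K-\log(1-K)\le-s^2\log(1-k)$. Also $X\ge r+1$. So the first integrand is at most $-\frac{26}9\log(1+1/r)\le-\frac{26\log2}{9r}\le-2/r$.

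For $r\le1/2$, Jensen's inequality gives
\[
L(1-r)-L(r)\ge\int_r^{1-r}t^{-1/3}\,dt\ge\tfrac54(1-2r).
\]
The two outer expressions are odd about $r=1/2$, and the density of $r$ is decreasing. So the inequality between them persists after taking expectations on $\{r\le1\}$.

The density of $r$ is proportional to $e^{-ar^2}$ for some $a>0$. Thus \eqref{eq:last} implies $\Psi<0$, where
\[
\Psi:=\int_0^1(3.04-7.5r)\,e^{a(1-r^2)}\,dr+\int_1^\infty\frac2r\,e^{-a(r^2-1)}\,dr.
\]
The second integral equals $\int_0^\infty\frac{e^{-at}}{1+t}\,dt$, which is at least $1/(1+a)$ by Jensen's inequality. The first equals $\sum_jA_ja^j/j!$, with $A_j:=\int_0^1(3.04-7.5r)(1-r^2)^j\,dr$. We compute $A_0=-0.71$, $A_1>0.15$ and $A_2>0.36$. All later $A_j$ are positive, because the mean of $r$ under the weight $(1-r^2)^j$ decreases with $j$. Hence
\[
(1+a)\Psi\ge1+(1+a)(-0.71+0.15a+0.18a^2)\ge0.29-0.56a+0.33a^2>0,
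\]
since the last quadratic has negative discriminant. This is the desired contradiction.
\end{proof}

\end{document}
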